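\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\AA{{\mathbf A}}
\def\LL{{\mathbf L}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\gen{{\mathrm g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conj}{Conj}

\begin{document}

\title[Affine spaces of jets and the McKay correspondence]{Affine spaces of jets\\ and the motivic McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a subgroup of finite order $d$ in ${\rm SL}_n(k)$, where the field $k$ has characteristic zero and contains a primitive $d$-th root of unity $\xi$. Put $V=\AA^n_k$ and $X=V/G$. If $\gamma\in G$ has eigenvalues $\xi^{a_1},\dots,\xi^{a_n}$ with $1\le a_i\le d$, its weight is $w(\gamma)=\sum a_i/d$. Up to a set of measure zero, the space $\cL(X)_0$ of arcs through the origin of $X$ splits into subsets $\cL(X)^{\gen}_{0,\gamma}$, one for each conjugacy class, according to the monodromy of $V\to X$ along the arc. Denef and Loeser \cite[Theorem 3.6]{DL} computed the motivic Gorenstein measure of these sets:
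$$
\mu^{Gor}(\cL(X)^{\gen}_{0,\gamma})=\LL^{-w(\gamma)},
\qquad
\mu^{Gor}(\cL(X)_0)=\sum_{[\gamma]\in\Conj(G)}\LL^{-w(\gamma)}.
$$
The equalities hold in $\widehat\cM_{/}$, a completed Grothendieck ring of varieties in which a vector space is identified with its quotients by finite linear groups. They refine the form of the McKay correspondence conjectured by Reid and proved by Batyrev \cite{Ba}.

\medskip

The proof in \cite{DL}, which its authors trace to a suggestion of Kontsevich, has two technical parts. One is a change of variables formula for $k[t]$-morphisms that need not be birational; it relies on quantifier elimination, resolution of singularities and Hensel's lemma. The other is the construction, by \'etale descent, of a piecewise vector bundle structure on the map from jets of $V$ modulo a finite group to jets of the quotient. The accounts of Reid \cite{Re} and Looijenga \cite[\S 8]{Lo} give the computation in outline. The later treatments known to us also go through a change of variables formula or a general integration theory, and cover wider situations: see Lupercio and Poddar \cite{LP} and Yasuda \cite{Ya} for orbifolds, Loeser and Wyss \cite{LW} for abelian quotients over $k[[t]]$, and Satriano and Usatine \cite{SU} for Artin stacks.

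\medskip

We give here a proof that needs neither of the two parts and starts from the definition of the measure. As in \cite{DL}, the arcs with monodromy $\gamma$ are parametrized by a polynomial map $\lambda$ which is invariant under the centralizer $H$ of $\gamma$. It is customary to study the map induced by $\lambda$ on jets of a fixed length, whose fibers have to be descended along the action of $H$. We go in the opposite direction, from long jets on $X$ to $H$-orbits of shorter jets on $V$. Embed $X$ in $\AA^N_k$. For $r\le m$ we have
$$
\lambda(x+t^mz)\equiv\lambda(x)+t^mD\lambda(x)\,z\pmod{t^{m+r}},
$$
so the fibers are now \emph{affine subspaces of one fixed vector space}, the space of jets of $\AA^N_k$, on which no group acts. Such a family is trivialized piecewise by coordinate projections, and there is nothing to descend. That the map is well defined follows from an estimate for a product over the group. Since every arc of $X$ already has a ramified lift to $V$, the same estimate takes the place of Hensel's lemma. The stability of the sets involved and the convergence of the integral come out of the computation.

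The decomposition by monodromy, the map $\lambda$, the role of $H$ and the final comparison with $V^m/H$ are taken from \cite{DL}. That a long jet on the quotient determines the orbit of a shorter jet on $V$ is also observed there, in Lemma 3.5(a), with a different proof. The use of Taylor's formula and elementary divisors goes back to Kontsevich and to \cite[Lemma 3.4]{Arcs}; for the description of the image of a small $p$-adic ball by the differential, compare \cite[Lemma 3.4]{CRV}. Our estimate is a form of the classical argument behind the continuity of roots and Krasner's lemma. What we contribute is the way of counting.

\medskip

Section \ref{pre} contains the definitions and an elementary lemma on constructible sets. In section \ref{lift} we compare the lifts of nearby arcs, and in section \ref{meas} we compute the measure. The argument applies unchanged to subgroups of ${\rm GL}_n(k)$ and gives a formula in the unmodified ring $\widehat\cM$, so we write it in that generality. Section \ref{mk} recalls the application to crepant resolutions.

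\section{Preliminaries on constructible sets and motivic measure}\label{pre}

\subsection{}
The ground field $k$ has characteristic zero. The letter $K$ stands for an arbitrary algebraically closed extension of $k$, and subsets of $k$-schemes are described by their $K$-points. We put $R=K[[t]]$ and write $\tau_m$ for reduction modulo $t^m$. Chevalley's theorem, that images of constructible sets under morphisms of varieties are constructible, will be used without comment. A map of constructible sets $Z\to S$ is a \emph{piecewise trivial fibration with fiber} $\AA^b_k$ if $S$ is a finite disjoint union of locally closed subvarieties $S'$ whose preimages are locally closed and isomorphic over $S'$ to $S'\times\AA^b_k$.

Let $\cM$ be the Grothendieck ring of $k$-varieties and $\LL=[\AA^1_k]$. The elements $[S]\LL^{-i}$ with $\dim S\le i-q$ generate a subgroup $F^q$ of $\cM[\LL^{-1}]$, and $\widehat\cM$ is the completion for this filtration. The ring $\widehat\cM_{/}$ is obtained in the same way after imposing on $\cM$ the relations $[W/\Gamma]=[W]$, for all finite groups $\Gamma$ acting linearly on vector spaces $W$. The natural map $\widehat\cM\to\widehat\cM_{/}$ is continuous.

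\subsection{}\label{def}
Let $X\subset\AA^N_k$ be a closed subvariety of pure dimension $n$. Its arc space $\cL(X)$ has $K$-points $X(R)$, and $\tau_M$ maps it to $\AA^{MN}_k$. A subset $A$ of $\cL(X)$ is \emph{stable} if, for all large $M$,
\begin{enumerate}
\item[(i)] $\tau_M(A)$ is constructible and its preimage in $\cL(X)$ is $A$;
\item[(ii)] $\tau_{M+1}(A)\to\tau_M(A)$ is a piecewise trivial fibration with fiber $\AA^n_k$.
\end{enumerate}
The motivic measure $\mu$ of \cite{Arcs} and \cite{DL} is, by its definition, additive, zero on subsets of $\cL(S)$ for $S\subset X$ closed of dimension $<n$, and given on stable sets by
$$
\mu(A)=[\tau_M(A)]\,\LL^{-Mn}\qquad\text{for large } M.
$$
We use nothing else about it. The integral $\int_A\LL^{-\alpha}d\mu$ is the sum of the series $\sum_a\mu(A\cap\alpha^{-1}(a))\,\LL^{-a}$, taken over the finite values $a$ of $\alpha$, when it converges.

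\begin{lem}\label{aff}
\begin{enumerate}
\item[(1)] Let $p$ be a morphism of varieties which is injective on the $K$-points of a constructible set $Z$, for all $K$. Then $Z$ is a finite disjoint union of subvarieties, each mapped by $p$ isomorphically onto a subvariety. In particular $[Z]=[p(Z)]$.
\item[(2)] Let $Y$ be a variety and $Z\subset Y\times\AA^a_k$ a constructible set with image $S$ in $Y$. Suppose that for all $s\in S(K)$ the fiber $Z_s$ is an affine subspace of $K^a$ of dimension $b$. Then $Z\to S$ is a piecewise trivial fibration with fiber $\AA^b_k$. In particular $[Z]=[S]\,\LL^b$.
\end{enumerate}
\end{lem}

\begin{proof}
Both facts are standard. (1) Let $z$ be a generic point of $Z$. By injectivity $k(z)$ is purely inseparable over $k(p(z))$, hence equal to it. So $p$ is an isomorphism from a dense open subset of $\overline{\{z\}}$, which we may take inside $Z$, onto a subvariety. Remove this subset and use noetherian induction.

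(2) For each set $I$ of $b$ coordinates, the set of $s$ such that $Z_s$ projects onto $K^I$ is constructible, and these sets cover $S$. We may therefore assume that one $I$ works for all $s$. Then $Z_s$ is the graph of an affine map $f_s:K^b\to K^{a-b}$. The values of $f_s$ at $0$ and at the basis vectors are functions of $s$ with constructible graphs, so by (1) they are regular on the pieces $S'$ of a finite partition of $S$. Over each piece, $Z$ is the graph of a morphism $S'\times\AA^b_k\to\AA^{a-b}_k$.
\end{proof}

\section{Lifting of nearby arcs}\label{lift}

\subsection{}\label{setup}
From now on $G$ is a subgroup of order $d$ of ${\rm GL}_n(k)$, with $n\ge1$, and $\xi\in k$ is a primitive $d$-th root of unity. Let $V=\AA^n_k$, with coordinates $z_1,\dots,z_n$. Generators $h_1,\dots,h_N$ of $k[z]^G$ vanishing at $0$ define the quotient map
$$
h:V\longrightarrow X=V/G\subset\AA^N_k .
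$$
It is finite, and it is \'etale outside the union of the fixed spaces $V^g$, $g\ne1$. The image of this union is the discriminant $\Delta$.

Put $R'=K[[t^{1/d}]]$, and let $\sigma$ be the automorphism $t^{1/d}\mapsto\xi t^{1/d}$ of $R'$. We normalize the valuation by $\ord t=1$. The order of a vector or matrix is the least order of its entries. The actions of $\sigma$ and $G$ on $R'^n$ commute and preserve the order.

Every arc $\varphi\in X(R)$ has a \emph{lift}, that is, a point $u\in R'^n$ with $h(u)=\varphi$, and its lifts form one $G$-orbit. Indeed, the solutions of $h(u)=\varphi$ in the algebraically closed field of Puiseux series form one orbit. As $h$ is finite, they lie in $K[[t^{1/D}]]^n$ for some multiple $D$ of $d$. A generator $\rho$ of the Galois group of $K((t^{1/D}))$ over $K((t))$ satisfies $\rho u=gu$ for some $g\in G$. Hence $\rho^du=g^du=u$, and $u\in R'^n$.

In particular $\sigma u=gu$ for some $g\in G$. The arc $\varphi$ lies outside $\cL(\Delta)$ exactly when $u$ has trivial stabilizer. In that case $g$ is unique, and it runs through a conjugacy class as $u$ runs through the lifts. Let $\cL(X)_0$ be the set of arcs with $\varphi(0)=0$, and let $\cL(X)^{\gen}_{0,\gamma}$ consist of the arcs in $\cL(X)_0\setminus\cL(\Delta)$ having a lift with $\sigma u=\gamma u$. Then
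\begin{equation}\label{dec}
\cL(X)_0\setminus\cL(\Delta)=\coprod_{[\gamma]\in\Conj(G)}\cL(X)^{\gen}_{0,\gamma}.
\end{equation}

\subsection{}\label{gor}
Let $J_I$ be the $n\times n$ minors of the $N\times n$ jacobian matrix $Dh$. For $u\in R'^n$ put
$$
j(u)=\min_I\ord J_I(u).
$$
This is finite if $u$ has trivial stabilizer, because $Dh$ has rank $n$ where $h$ is \'etale. It depends only on the orbit of $u$, because differentiating $h(gz)=h(z)$ gives
\begin{equation}\label{chain}
Dh(gz)\,g=Dh(z).
\end{equation}
For an arc $\varphi\notin\cL(\Delta)$ with lift $u$ put $\alpha(\varphi)=-j(u)$, and put $\alpha=\infty$ on the null set $\cL(\Delta)$. The \emph{orbifold measure} of \cite[3.7]{DL} is
$$
\mu^{orb}(A)=\int_A\LL^{-\alpha}\,d\mu\ \in\ \widehat\cM[\LL^{1/d}].
$$

If $G\subset{\rm SL}_n(k)$, this is the Gorenstein measure $\mu^{Gor}(A)=\int_A\LL^{-\ord_t\omega_X}d\mu$, with values in $\widehat\cM$. Here $\omega_X$ is the form with $h^*\omega_X=dz_1\wedge\dots\wedge dz_n$, and $\ord_t\omega_X(\varphi)$ is the integer $a$ such that $\varphi^*\omega_X$ generates $t^a\Lambda$, where $\Lambda$ is $\varphi^*\Omega^n_X$ modulo torsion. Indeed, $\Omega^n_X$ is generated by the forms $dh_{i_1}\wedge\dots\wedge dh_{i_n}$, which equal $J_I\,\omega_X$ outside $\Delta$. So $\Lambda$ is generated by $t^{j(u)}\varphi^*\omega_X$, and $\ord_t\omega_X=\alpha$ outside $\cL(\Delta)$.

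\begin{lem}\label{sep}
Let $u\in R'^n$ with $j(u)<\infty$.
\begin{enumerate}
\item[(a)] For every $g\neq1$ in $G$ we have $\ord(gu-u)\le j(u)$. In particular $u$ has trivial stabilizer.
\item[(b)] If $v\in R'^n$ and $h(v)\equiv h(u)\bmod t^M$, then $\ord(v-gu)\ge M-(d-1)j(u)$ for some $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (\ref{chain}), the matrix $Dh(u)(g-1)=(Dh(u)-Dh(gu))\,g$ has order at least $\ord(gu-u)$. Take a nonzero column of $g-1$ as the first vector of a basis of $k^n$. In this basis the first column of $Dh(u)$, and hence each of its $n\times n$ minors, has order at least $\ord(gu-u)$.

(b) Since $K$ is infinite, there is a linear form $\ell$ over $K$ with $\ord\ell(v-gu)=\ord(v-gu)$ for all $g$. The polynomial
$$
P(z)=\prod_{g\in G}\ell(v-gz)
$$
lies in $R'[z]^G=R'[h_1,\dots,h_N]$. Therefore $P(u)\equiv P(v)=0\bmod t^M$, that is,
$$
\sum_{g\in G}\ord(v-gu)\ge M .
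$$
By (a), at most one of the $d$ terms exceeds $j(u)$. So the largest is at least $M-(d-1)j(u)$.
\end{proof}

\subsection{}\label{lam}
Fix $\gamma\in G$, with centralizer $H$. Choose coordinates over $k$ in which $\gamma={\rm diag}(\xi^{a_1},\dots,\xi^{a_n})$ with $1\le a_i\le d$; this does not affect $j$. Put $w=w(\gamma)=\sum a_i/d$, so that $0<w\le n$, and
$$
T={\rm diag}(t^{a_1/d},\dots,t^{a_n/d}),\qquad \lambda(x)=h(Tx).
$$
Comparing coefficients, we see that
\begin{equation}\label{TR}
\{u\in R'^n\mid u(0)=0,\ \sigma u=\gamma u\}=TR^n .
\end{equation}
Since $\sigma(T)=\gamma T$, the polynomial map $\lambda$ has coefficients in $k[t]$. It is $H$-invariant, because $H$ preserves the eigenspaces of $\gamma$ and so commutes with $T$.

For $x\in R^n$, the least order of an $n\times n$ minor of $D\lambda(x)=Dh(Tx)\,T$ is $j(Tx)+w$, which is thus a positive integer or $\infty$. For each integer $e\ge1$ put
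$$
B_e=\{x\in R^n\mid j(Tx)+w=e\},\qquad A_e=\lambda(B_e).
$$
Identify $\tau_m(\cL(V))$ with $V^m$, on which $H$ acts diagonally. For $m>e$, the description by minors of $D\lambda$ shows that $B_e$ is the preimage of a locally closed $H$-invariant subset $\tau_m(B_e)$ of $V^m$.

We have seen that $j(u)$ is finite if and only if $u$ has trivial stabilizer. So by (\ref{TR}) the set $\cL(X)^{\gen}_{0,\gamma}$ is the union of the $A_e$, and $A_e$ is the part of it where $\alpha=w-e$.

\begin{lem}\label{near}
Let $m\ge r>de$ be integers and $x\in B_e$. If $\psi\in X(R)$ and $\psi\equiv\lambda(x)\bmod t^{m+r}$, then the preimage of $\psi$ in $R^n$ under $\lambda$ is the $H$-orbit of a point $y\in B_e$ with $y\equiv x\bmod t^m$.
\end{lem}

\begin{proof}
Put $u=Tx$, so that $j(u)<e<m$. By Lemma \ref{sep}(b), some lift $v$ of $\psi$ satisfies $\ord(v-u)\ge m+r-(d-1)e\ge m+1$. Write $\sigma v=gv$. Then
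$$
gu\equiv gv=\sigma v\equiv\sigma u=\gamma u\pmod{t^{m+1}},
$$
and Lemma \ref{sep}(a) forces $g=\gamma$. By (\ref{TR}), $v=Ty$ with $y\in R^n$. As $a_i\le d$ we have $y\equiv x\bmod t^m$. Hence $y\in B_e$, and $v$ has trivial stabilizer. By (\ref{TR}) again, another lift $g'v$ of $\psi$ lies in $TR^n$ if and only if $g'\gamma v=\gamma g'v$, that is, $g'\in H$; and then $g'v=Tg'y$.
\end{proof}

\section{Computation of the Gorenstein measure}\label{meas}

We keep the notation of \ref{lam}.

\begin{prop}\label{key}
The set $A_e$ is stable, and for all large $m$
$$
\mu(A_e)=[\tau_m(B_e)/H]\;\LL^{-mn-e}.
$$
\end{prop}

\begin{proof}
Let $m\ge r>de$ and $S=\tau_m(B_e)/H$. For $x\in B_e$ and $z\in R^n$, Taylor's formula gives
$$
\lambda(x+t^mz)\equiv\lambda(x)+t^mD\lambda(x)\,z\pmod{t^{m+r}}.
$$
The matrix $D\lambda(x)$ has elementary divisors $t^{b_1},\dots,t^{b_n}$ with $\sum b_i=e<r$, so its image in $(R/t^rR)^N$ has dimension $\sum(r-b_i)=rn-e$ over $K$. Hence
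$$
Q_r(s):=\tau_{m+r}\bigl(\lambda(x+t^mR^n)\bigr)
$$
is an affine subspace of $K^{(m+r)N}$ of dimension $rn-e$. It depends only on the image $s$ of $x$ in $S$, since $\lambda$ is $H$-invariant. If $x,x'\in B_e$ and $\lambda(x')\equiv\lambda(x)\bmod t^{m+r}$, then $x$ and $x'$ have the same image in $S$, by Lemma \ref{near} with $\psi=\lambda(x')$. Therefore, on $K$-points,
\begin{equation}\label{disj}
\tau_{m+r}(A_e)=\coprod_{s\in S(K)}Q_r(s).
\end{equation}

Let $Z\subset S\times\AA_k^{(m+r)N}$ be the image of $\tau_{m+r}(B_e)$ under the $k$-morphism $x\mapsto(s,\tau_{m+r}\lambda(x))$. It is constructible, and its fiber over $s$ is $Q_r(s)$. By (\ref{disj}) the second projection maps $Z$ bijectively onto $\tau_{m+r}(A_e)$. So this set is constructible, and Lemma \ref{aff} gives
\begin{equation}\label{count}
[\tau_{m+r}(A_e)]=[Z]=[S]\,\LL^{rn-e}.
\end{equation}

Now take $r=de+1$, any $m>r$, and $M=m+r$. By Lemma \ref{near}, the preimage of $\tau_M(A_e)$ in $\cL(X)$ is $A_e$, so condition (i) of \ref{def} holds. By (\ref{disj}) for $r$ and $r+1$, the fibers of $\tau_{M+1}(A_e)\to\tau_M(A_e)$ are those of the affine surjections $Q_{r+1}(s)\to Q_r(s)$. They are affine subspaces of $K^N$ of dimension $n$, and (ii) follows from Lemma \ref{aff}(2). Thus $A_e$ is stable, and we obtain its measure on multiplying (\ref{count}) by $\LL^{-(m+r)n}$.
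\end{proof}

\begin{lem}\label{tail}
There is an integer $c$ such that, for all integers $q\ge1$ and $m>E\ge cq+n$, the complement of $\tau_m(B_1\cup\dots\cup B_E)$ in $V^m$ has codimension at least $q$.
\end{lem}

\begin{proof}
The common zeros of the $J_I$ lie in the union of the proper subspaces $V^g$, $g\ne1$. By the Nullstellensatz, the ideal of the $J_I$ contains a product $\ell_1\cdots\ell_c$ of $c\ge1$ nonzero linear forms over $k$. If $x\in R^n$ lies in none of $B_1,\dots,B_E$, then $j(Tx)>E-w\ge cq$, so $\ord\ell_\nu(Tx)>q$ for some $\nu$. Let $z_i$ be a variable occurring in $\ell_\nu$. For $0\le p<q$, the coefficient of $t^{p+a_i/d}$ in $\ell_\nu(Tx)$ vanishes, and it is a nonzero linear form in the coefficient vector of $t^p$ in $x$. These $q$ conditions are independent. So $\tau_m(x)$ lies in one of $c$ linear subspaces of codimension $q$.
\end{proof}

\begin{prop}\label{fine}
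For every $\gamma\in G$, with centralizer $H$, the limit below exists in $\widehat\cM$, the integral defining the left-hand side converges, and
$$
\mu^{orb}(\cL(X)^{\gen}_{0,\gamma})=\LL^{-w(\gamma)}\lim_{m\to\infty}[V^m/H]\,\LL^{-mn}.
$$
\end{prop}

\begin{proof}
By \ref{lam}, the left-hand side is the series $\LL^{-w}\sum_{e\ge1}\LL^e\mu(A_e)$. Let $q\ge1$ and $E\ge cq+n$, let $m$ be large in terms of $E$, and let $C\subset V^m$ be the complement in Lemma \ref{tail}. Proposition \ref{key} gives
$$
[V^m/H]\,\LL^{-mn}-\sum_{e=1}^E\LL^e\mu(A_e)=[C/H]\,\LL^{-mn}\in F^q .
$$
Using this for two values of $m$ and one of $E$, and then for two values of $E$ and one of $m$, we see that the terms $[V^m/H]\LL^{-mn}$ and the partial sums form Cauchy sequences with the same limit.
\end{proof}

The theorem of Denef and Loeser follows.

\begin{theorem}\label{MT}
Let $G\subset{\rm SL}_n(k)$ be a group of finite order $d$, where $k$ has characteristic zero and contains the $d$-th roots of unity, and let $X=\AA^n_k/G$. The following equalities hold in $\widehat\cM_{/}$.
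\begin{enumerate}
\item[(1)] For each $\gamma\in G$,
$$
\mu^{Gor}(\cL(X)^{\gen}_{0,\gamma})=\LL^{-w(\gamma)}.
$$
\item[(2)] For the set of all arcs through the origin,
$$
\mu^{Gor}(\cL(X)_0)=\sum_{[\gamma]\in\Conj(G)}\LL^{-w(\gamma)}.
$$
\end{enumerate}
For $G\subset{\rm GL}_n(k)$, the same equalities hold for $\mu^{orb}$ in $\widehat\cM_{/}[\LL^{1/d}]$.
\end{theorem}

\begin{proof}
The action of $H$ on $V^m$ is linear, so $[V^m/H]\,\LL^{-mn}$ has image $1$ in $\widehat\cM_{/}$ for every $m$. Thus (1) follows from Proposition \ref{fine} and \ref{gor}. Since $\cL(\Delta)$ has measure zero, summing over (\ref{dec}) gives (2).
\end{proof}

\begin{remark}
Ekedahl \cite[Proposition 3.1]{Ek} showed that the limit in Proposition \ref{fine} is the class in $\widehat\cM$ of the classifying stack $BH$. The appearance of these classes is not new: for $k$ algebraically closed and $G\subset{\rm SL}_n(k)$, the corresponding formula for the measure of the whole of $\cL(X)$ is contained in \cite[Theorem A]{SU}.
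\end{remark}

\section{Crepant resolutions and the McKay correspondence}\label{mk}

For completeness we recall from \cite[\S 5]{DL} how the theorem is applied. This step, which is not part of the proof above, uses the birational change of variables formula \cite[Lemma 3.3]{Arcs}. For $G\subset{\rm SL}_n(k)$ and a proper birational morphism $f:Y\to X$ with $Y$ smooth, that formula identifies $\mu^{Gor}(\cL(X)_0)$ with the integral of $\LL^{-\ord_tf^*\omega_X}$ over the arcs of $Y$ with origin in $f^{-1}(0)$. If $f$ is crepant, the form $f^*\omega_X$ has neither zeros nor poles, and the integral equals $[f^{-1}(0)]\,\LL^{-n}$.

\begin{cor}
If $G\subset{\rm SL}_n(k)$ and $f:Y\to X$ is a crepant resolution, then in $\widehat\cM_{/}$
$$
[f^{-1}(0)]=\sum_{[\gamma]\in\Conj(G)}\LL^{n-w(\gamma)}.
$$
\end{cor}

Over the complex numbers, taking Hodge polynomials gives Batyrev's theorem \cite{Ba}. In particular the Euler characteristic of $f^{-1}(0)$ is the number of conjugacy classes of $G$.

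\end{document}
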